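\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*),itemsep=2pt,topsep=2pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbf L^3}
\newcommand{\OO}{\mathcal O}
\newcommand{\tr}{\operatorname{tr}}

\title{Discrete constant mean curvature surfaces and s-embeddings:\\ a Bonnet theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Affolter, Dellinger, M\"uller, Polly and Smeenk proved that every maximal s-embedding belongs to an associated family of isometric s-embeddings with the same Ising weights. We determine which s-embeddings of the square grid have such a family. We define constant mean curvature for arbitrary s-embeddings and prove a discrete Bonnet theorem: a spacelike s-embedding shares its metric and its Ising weights with at most five others, unless it has constant mean curvature and is not umbilic. In that case it moves along an oval of an elliptic curve, or along an ellipse if the mean curvature vanishes. For an isothermic s-embedding, a single non-congruent partner forces the surface to be S-cmc or maximal. We also characterize the members of the associated family of a maximal s-embedding, which answers a question of the authors above.
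\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An \emph{s-embedding} is a planar quad net whose faces have incircles. Chelkak \cite{chelkak} attaches to it an Ising model and a lift to Lorentz space $\LL=\R^{2,1}$ with isotropic edges. In the scaling limit, the mean curvature of the lift plays the role of the mass of the model. In particular, near-critical models give rise to surfaces of constant mean curvature (cmc) \cite{chelkak,cim}.

Affolter, Dellinger, M\"uller, Polly and Smeenk connected these lifts to discrete differential geometry. In \cite{one} they described the lift as a \emph{null congruence}, with a timelike sphere in each face, and singled out the \emph{isothermic} s-embeddings. In \cite{two} they defined \emph{maximal} s-embeddings and their associated families. The distances between adjacent sphere centers are constant in such a family. By their final theorem \cite[Theorem~11.2]{two}, so are the Ising weights.

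Let us call two s-embeddings \emph{mates} if they have the same Ising weights and the same distances between adjacent sphere centers. We count mates up to congruence, and every s-embedding is a mate of itself. Keeping the weights alone is easy, because s-embeddings with given weights come from solutions of a linear equation. Keeping the metric as well is a discrete form of the Bonnet problem.

In this paper we extend the theorem of \cite{two} from maximal surfaces to all cmc surfaces, and we prove the converse. No isothermic hypothesis is needed. We call an s-embedding \emph{spacelike} if the circle through the four contact points of the spheres around each vertex is spacelike, as is the case throughout \cite{two}. We show the following.
\begin{enumerate}
\item A spacelike s-embedding has more than six mates if and only if it is cmc and not umbilic. Its mates then form an explicit one-parameter family (Theorems~\ref{th:family} and~\ref{th:bonnet}). On $\Z^2$ this family is a closed curve.
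\item An isothermic s-embedding has a mate other than itself if and only if it is an S-cmc surface or a maximal surface (Theorems~\ref{th:scmc} and~\ref{th:constant}).
\item In \cite[Remark~10.6]{two} it is asked whether the associated nets of maximal s-embeddings are characterized by a certain family of circles having constant radius. They are not. We give the missing condition, which involves only the Ising weights (Theorem~\ref{th:maximal} and Remark~\ref{rem:onsager}).
\item Without the spacelike hypothesis, the only other source of infinitely many mates is a linear family (Theorem~\ref{th:linear}).
\end{enumerate}
Our cmc nets include families with no isothermic member, for example those of the anisotropic off-critical square lattice model.

The associated family of discrete minimal surfaces with touching spheres is due to Bobenko, Hoffmann and Springborn \cite{bhs}. S-cmc surfaces go back to Hoffmann \cite{hoffmann}, and Bobenko, Hoffmann and Smeenk \cite{bhscmc} construct spacelike ones from hyperbolic ring patterns. The associated family of Euclidean S-cmc surfaces was described geometrically by K\"onig \cite{koenig}, whose work we know through the account in \cite{bhscmc}. For a different notion of discrete Bonnet pairs see \cite[Section~11]{bhsf}. Our use of algebraic relations around a single face is in the spirit of the study of flexible Kokotsakis meshes \cite{izmestiev}. To our knowledge, the invariance of the Ising weights for non-zero mean curvature, the non-isothermic cmc nets and the converse statements are new.

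Like \cite{two}, we work on the square grid and do not ask for global injectivity. We do not know whether the number six in (i) is optimal.

\subsection{Plan of the paper}

Section~\ref{sec:smooth} recalls the smooth picture. In Section~\ref{sec:null} we describe null congruences by spinors, and in Section~\ref{sec:gc} we derive their Gau\ss--Codazzi equations. Constant mean curvature is defined in Section~\ref{sec:cmc}, and the associated family is constructed in Section~\ref{sec:family}. Section~\ref{sec:bonnet} contains the Bonnet theorem. In Section~\ref{sec:special} we return to isothermic and maximal s-embeddings.

\section{Smooth Bonnet families}\label{sec:smooth}

This section is motivation only. A surface is determined by its metric, its mean curvature $H$ and its Hopf differential $Q$. If two surfaces share the metric and $H$, the Gau\ss{} equation says that $|Q|$ is the same for both. The Codazzi equation says that the difference of the two Hopf differentials is holomorphic. Such pairs come from isothermic surfaces \cite{kpp}.

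If $H$ is constant, then $Q\mapsto e^{i\varphi}Q$ gives the associated family. Moreover, the Gau\ss{} map is a combination $N=\lambda f^*-Hf$ of the surface $f$ and its Christoffel dual $f^*$. The normal curvatures along conformal curvature lines are therefore $H\pm\lambda/E$, where $E$ is the conformal factor. In the smooth theory there are also exceptional families with non-constant $H$, see \cite{bobenko}. It will turn out that they have no counterpart among spacelike s-embeddings.

\section{Null congruences}\label{sec:null}

Our domain is either $\Z^2$ or a finite rectangle in $\Z^2$ with at least $4\times4$ faces. Its vertices $b$ and faces $w$ are the black and white vertices of \cite{two}. A face is \emph{interior} if its corners are interior vertices, and an edge is \emph{inner} if it belongs to two faces. For $b=(j_1,j_2)$ put $\sigma_b=(-1)^{j_1+j_2}$, and let $\sigma_w$ be the sign of the lower left corner of $w$. Put $\epsilon_e=1$ for horizontal and $\epsilon_e=-1$ for vertical edges.

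We model $\LL$ by the traceless real $2\times2$ matrices, with $\langle A,A'\rangle=\frac12\tr(AA')$ and $|A|^2=-\det A$. Scalars stand for multiples of the identity. Let $[u,v]$ be the determinant of $u,v\in\R^2$, and let $u\otimes v$ be the matrix $x\mapsto2[x,v]u$. With $\bar A=\tr A-A$ we have
\[
[Au,v]=[u,\bar Av],\qquad \tr(u\otimes v)=2[u,v],\qquad \langle A,u\otimes u\rangle=[Au,u].
\]
The matrices $\chi\otimes\chi$ fill one half of the light cone. If $\R^2\simeq\C$, then $\chi\otimes\chi\mapsto(\chi^2,|\chi|^2)$ extends to an isometry $\LL\to\C\times\R$.

The oriented timelike sphere with center $P$ and radius $R$ is encoded by $W=P+R$, and points are spheres of radius zero. Two spheres are in oriented contact if and only if $\det(W-W')=0$. This is the cyclographic model used in \cite{one}. We identify an s-embedding with its lift.

\begin{definition}
An \emph{s-embedding} is a map $S$ from the vertices to $\LL$ such that
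\[
S_{b'}-S_b=\sigma_b\,\chi_e\otimes\chi_e,\qquad \chi_e\in\R^2\setminus\{0\},
\]
on each edge $e=bb'$, and such that the following holds in the projection to $\C$. The corner angles, measured counterclockwise, lie in $(0,2\pi)$ and add up to $2\pi$ in each face and around each interior vertex.
\end{definition}

The \emph{spinors} $\chi_e$ are defined up to sign. \emph{Congruence} means translation together with the action of $SL_2(\R)$ on the spinors. At a corner $(b,w)$ we always choose signs so that the two spinors, taken in counterclockwise order, have positive determinant. We write $h$ for the horizontal and $v$ for the vertical one.

Let us recall the description of a face from \cite{chelkak}. Let $b_1,\dots,b_4$ be its corners in counterclockwise order, and let $\chi_i$ be the spinor of $e_i=b_{i-1}b_i$. Consecutive spinors differ by half a corner angle, so they turn by $\pi$ in total. The face closes if and only if $\chi_1\otimes\chi_1+\chi_3\otimes\chi_3=\chi_2\otimes\chi_2+\chi_4\otimes\chi_4$, that is,
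\[
\chi_2=c_1\chi_1+c_2\chi_3,\qquad \chi_4=-c_2\chi_1+c_1\chi_3,\qquad c_1,c_2>0,\quad c_1^2+c_2^2=1.
\]
Put $c_{b_1w}=c_{b_3w}=c_1$ and $c_{b_2w}=c_{b_4w}=c_2$. For every edge $e=bb'$ of $w$ we then have the propagation equation
\begin{equation}\label{eq:prop}
\chi_e=c_{bw}\psi+c_{b'w}\psi',
\end{equation}
where $\psi,\psi'$ are the other spinors of $w$ at $b,b'$. We write $c_{bw}=\cos\theta_w$ if $\sigma_b=1$ and $c_{bw}=\sin\theta_w$ otherwise. The \emph{Ising weight} of $w$ is $\tan(\theta_w/2)$. The ratio of the squared diagonals of the face is $c_1^2/c_2^2$. By \cite[Lemma~4.3]{two}, the Ising weights thus carry the same information as the $X$-variables.

By \eqref{eq:prop}, the matrix
\[
W_w=P_w+R_w:=S_b+\sigma_bc_{bw}\,h\otimes v
\]
does not depend on the corner $b$. It is the sphere that contains the four edges of $w$. Its radius is
\[
R_w=\sigma_bc_{bw}[h,v]=\sigma_wr_w,
\]
where $r_w>0$ is the radius of the incircle. If $w,w'$ share the edge $e$, then $W_w-W_{w'}$ has rank one. Its image is spanned by $\chi_e$ if $e$ is horizontal, and its kernel is spanned by $\chi_e$ if $e$ is vertical. Hence
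\begin{equation}\label{eq:T}
W_w-W_{w'}=(R_w-R_{w'})(1+T_e),\qquad T_e\in\LL,\quad |T_e|^2=1,\quad T_e\chi_e=\epsilon_e\chi_e.
\end{equation}
The two centers have distance $r_w+r_{w'}$, and the spheres touch in $K_e=P_w-R_wT_e$.

\begin{definition}
Two s-embeddings are \emph{mates} if they have the same Ising weights and the same distances between adjacent sphere centers. Congruent mates are identified.
\end{definition}

Next, consider an interior vertex $b$. Let $\chi_1,\dots,\chi_4$ now be the spinors of the edges to the east, north, west and south, with $[\chi_i,\chi_{i+1}]>0$ and $\chi_{i+4}=-\chi_i$. Let $R_i$, $r_i$, $c_i$ be the data of the face between $\chi_i$ and $\chi_{i+1}$ at $b$. Put
\begin{gather*}
a_b=[\chi_1,\chi_3]>0,\qquad \tilde a_b=[\chi_2,\chi_4]>0,\\
G_b(t)=\frac{(R_1+t)(R_3+t)}{c_1c_3}+\frac{(R_2+t)(R_4+t)}{c_2c_4}.
\end{gather*}
For an edge $e$ at $b$ between the faces $w,w'$, put
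\[
z_{be}=\frac{c_{bw}c_{bw'}}{r_w+r_{w'}}\,a_b\quad(e\text{ vertical}),\qquad
z_{be}=\frac{c_{bw}c_{bw'}}{r_w+r_{w'}}\,\tilde a_b\quad(e\text{ horizontal}).
\]
Since $(\chi_1,\chi_3)$ and $(\chi_2,\chi_4)$ are bases, there is a unique matrix $B_b$ such that
\begin{equation}\label{eq:B}
[h,B_bv]=\frac{\sigma_b}{c_{bw}}=\frac{[h,v]}{R_w}\qquad\text{at all four corners }(b,w).
\end{equation}

\begin{lemma}\label{lem:B}
Let $b$ be an interior vertex.
\begin{enumerate}
\item $G_b(t)=a_b\tilde a_b\det(1+tB_b)$. In particular $\delta_b:=\det B_b>0$, and with $\rho_b:=\tr B_b/\delta_b$ we have $G_b(t)/G_b(0)=1+\delta_bt(t+\rho_b)$.
\item $[\chi_e,B_b\chi_e]=\sigma_b/z_{be}$ for every edge $e$ at $b$.
\item The second eigenvector of $T_e$ is $B_b\chi_e$ if $e$ is vertical and $\bar B_b\chi_e$ if $e$ is horizontal.
\item Apart from $S_b$, exactly one sphere is in oriented contact with the four spheres around $b$. It is $S_b+2B_b/\delta_b$, and its radius is $\rho_b$.
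\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take the determinant of the $2\times2$ array $[\chi_i,(1+tB_b)\chi_j]$ with $i\in\{1,3\}$ and $j\in\{2,4\}$. For (ii), insert
\[
[\chi_{i-1},\chi_{i+1}]\,\chi_i=\frac{r_i}{c_i}\chi_{i-1}+\frac{r_{i-1}}{c_{i-1}}\chi_{i+1}
\]
into the first slot if $\chi_i$ is vertical and into the second slot otherwise, and use \eqref{eq:B}.

For a vertical edge, $W_w-W_{w'}=u\otimes v$ with $u=\sigma_b(c_{bw}h-c_{bw'}h')$, and $[u,B_bv]=0$ by \eqref{eq:B}. For a horizontal edge the difference is $h\otimes u$ with $[h,B_bu]=0$. This proves (iii).

The four matrices $A=W_w-S_b$ form a basis of all matrices, and they satisfy $\det A=0$ and $\tr(\bar B_bA)=2$. The contact condition $\det(A-D)=0$ reads $\tr(\bar DA)=\det D$. It holds for all four if and only if $D=\frac12(\det D)B_b$, that is, $D=0$ or $D=2B_b/\delta_b$.
\end{proof}

The sphere in (iv) is the Miquel transform of $S_b$, and its contour touches the four \emph{other tangents} of the incircles around $b$, see \cite{one} and \cite[Remarks~10.6 and~10.7]{two}. The four contact points $K_e$ lie on this sphere and on the light cone of $S_b$. So they lie on a circle whose plane is orthogonal to the traceless part of $B_b$. This plane is spacelike if and only if $B_b$ has no real eigenvalue.

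\begin{definition}
An s-embedding is \emph{spacelike} if no $G_b$ has a real root. It is \emph{isothermic} if in addition $\rho_b=0$ for all interior $b$.
\end{definition}

This agrees with \cite[Definition~3.3]{two}. Indeed, the four centers around $b$ are coplanar if and only if the hyperplane $\tr(\bar B_bA)=2$ is parallel to the identity matrix, which means $\rho_b=0$.

\section{The Gau\ss--Codazzi equations}\label{sec:gc}

\begin{theorem}\label{th:gc}
Numbers $\theta_w\in(0,\frac\pi2)$ and $r_w>0$ on the faces, and $a_b,\tilde a_b>0$ on the interior vertices, come from an s-embedding if and only if
\begin{equation}\label{eq:gc}
a_b\tilde a_b=G_b(0),\qquad z_{be}+z_{b'e}=1
\end{equation}
for all interior vertices $b$ and all edges $e=bb'$ between interior vertices. The s-embedding is unique up to congruence.
\end{theorem}

We call these the \emph{Gau\ss{} equation} and the \emph{Codazzi equation}.

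\begin{proof}
The Gau\ss{} equation is Lemma~\ref{lem:B}(i) at $t=0$. Let $\psi_-,\chi_e,\psi_+$ be consecutive spinors at $b$ in counterclockwise order. Let $\psi'_\pm$ be the other spinors of the same two faces at $b'$. With the obvious indices, \eqref{eq:prop} gives
\begin{equation}\label{eq:codazzi}
c'_+c'_-[\psi'_+,\psi'_-]=[\chi_e-c_+\psi_+,\chi_e-c_-\psi_-]=r_++r_--c_+c_-[\psi_-,\psi_+].
\end{equation}
This is the Codazzi equation.

Conversely, for each face there are four spinors with the given $\theta_w$ and $r_w$. For each interior vertex there are four spinors with the six prescribed determinants, since the Gau\ss{} equation is their Pl\"ucker relation. These local models are unique up to $SL_2(\R)$ and satisfy the angle conditions. At each corner, a unique element of $PSL_2(\R)$ glues the model of the face to that of the vertex.

The cycles of the incidence graph of faces and interior vertices are generated by the cycles $(b,w,b',w')$ around edges. Glue $w$ and $w'$ to $b$. By \eqref{eq:codazzi} and the Codazzi equation, $\psi'_+,\chi_e,\psi'_-$ then have the same determinants as the corresponding spinors in the model at $b'$. So the gluing has no holonomy. It defines all spinors uniquely up to one element of $PSL_2(\R)$ and signs, and $S$ is obtained by summation.
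\end{proof}

A mate of $S$ has radii $R_w+t$ for a constant $t$, because $R_w-R_{w'}$ is unchanged for adjacent faces. Write its remaining data as $a'_b=a_b(1+\xi_b)$ and $\tilde a'_b=\tilde a_b(1+\eta_b)$. By Theorem~\ref{th:gc}, the mates of $S$ correspond bijectively to the solutions $(t,\xi,\eta)$ of
\begin{gather}
z_{be}\xi_b+z_{b'e}\xi_{b'}=0\quad(e\text{ vertical}),\qquad z_{be}\eta_b+z_{b'e}\eta_{b'}=0\quad(e\text{ horizontal}),\label{eq:lin}\\
(1+\xi_b)(1+\eta_b)=G_b(t)/G_b(0)=1+\delta_bt(t+\rho_b)\label{eq:quad}
\end{gather}
with $1+\xi_b>0$, $1+\eta_b>0$ and $\sigma_w(R_w+t)>0$. A mate is determined by $t$ and a single value $a'_b$ or $\tilde a'_b$. Its polynomials are $G_b(t+\cdot)$. So its second spheres have radii $\rho_b+2t$, and it is spacelike if $S$ is.

Let us write these equations around an interior face $w$, with corners $b_i$ and edges $e_i=b_{i-1}b_i$, where $i\in\Z/4\Z$. Let $w_i$ be the face across $e_i$, and put $L_i=r_w+r_{w_i}$. For a solution of \eqref{eq:lin} and \eqref{eq:quad}, let $z_i$ be the value of $z_{b_ie_i}$ computed from $a',\tilde a'$. The Gau\ss{} equation at $b_i$ becomes
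\begin{equation}\label{eq:g}
z_i(1-z_{i+1})=g_i(t):=\frac{c_{b_iw}^2\,c_{b_iw_i}\,c_{b_iw_{i+1}}}{L_iL_{i+1}}\,G_{b_i}(t).
\end{equation}
The definition of $G_{b_i}$ gives $g_i(-R_w)=c_{b_iw}^2$. Since $c_{b_{i-1}w}^2+c_{b_iw}^2=1$, we can factor
\[
Q_i(t):=1-g_{i-1}(t)-g_i(t)=\sigma_w(R_w+t)\,l_i(t)
\]
with affine functions $l_i$ that satisfy $l_1+l_3=l_2+l_4$. By \eqref{eq:g}, $Q_i(t)$ is equal to
\[
\hat Q_i(z):=1-z_{i-1}(1-z_i)-z_i(1-z_{i+1})=(1-z_{i-1})(1-z_i)+z_iz_{i+1}.
\]
Expanding both sides proves the polynomial identity
\begin{equation}\label{eq:id}
\hat Q_i=(1-z_{i-1})\hat Q_{i+1}+z_{i+1}\hat Q_{i-1}.
\end{equation}

\begin{lemma}\label{lem:face}
Every solution of \eqref{eq:lin} and \eqref{eq:quad} with $t\ne-R_w$ satisfies
\begin{equation}\label{eq:rel}
l_i(t)=(1-z_{i-1})\,l_{i+1}(t)+z_{i+1}\,l_{i-1}(t).
\end{equation}
For a mate, $z_i\in(0,1)$ and $l_i(t)>0$. Each $l_i$ is non-constant, and its zero has the sign $\sigma_w$.
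\end{lemma}

\begin{proof}
Equation \eqref{eq:rel} is \eqref{eq:id} divided by $\sigma_w(R_w+t)$. For a mate, $z_i$ and $1-z_i$ are positive, so $\hat Q_i(z)>0$ and $l_i(t)>0$. In particular $l_i(0)>0$. The leading coefficient of $Q_i$ is negative, so the slope of $l_i$ has the sign $-\sigma_w$.
\end{proof}

\section{Constant mean curvature}\label{sec:cmc}

\begin{definition}\label{def:cmc}
A \emph{cmc Gau\ss{} map} of an s-embedding is a map $n$ from the faces to $\LL$, together with real constants $H,k,\lambda$, such that
\begin{gather}
\langle n_w,T_e\rangle=k-HR_w+\epsilon_e\lambda/R_w,\label{eq:na}\\
\langle n_w,\chi_e\otimes\chi_e\rangle=\langle n_{w'},\chi_e\otimes\chi_e\rangle\ne0\label{eq:nb}
\end{gather}
whenever two faces $w,w'$, in either order, share the edge $e$. An s-embedding with such a map is \emph{cmc}. It is \emph{umbilic} if $n+HP$ is constant.
\end{definition}

By \eqref{eq:na}, the component of $n_w-n_{w'}$ along $T_e$ is $-\bigl(H-\epsilon_e\lambda/(r_wr_{w'})\bigr)(P_w-P_{w'})$. So the normal curvatures have the form described in Section~\ref{sec:smooth}. Equation \eqref{eq:nb} says that the increment of $n$ is orthogonal to the isotropic edge that it crosses. We do not normalize $n$, so $n,H,k,\lambda$ may be scaled simultaneously.

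\begin{lemma}\label{lem:cmc}
An s-embedding has a cmc Gau\ss{} map with constants $H,k,\lambda$ if and only if there are constants $\beta,\gamma$ and a function $s$ on the interior vertices with the following properties. The functions $p=\lambda-s$ and $q=\lambda+s$ vanish nowhere, $(\xi,\eta)=(1/q,1/p)$ solves \eqref{eq:lin}, and
\begin{equation}\label{eq:pencil}
pq\,\delta=\gamma+2Hs,\qquad pq\,\delta\rho=2ks-\beta.
\end{equation}
In this case $R_w^2|n_w|^2=\Delta(-R_w)$, where
\[
\Delta(t)=\mu(t)^2+\gamma t^2-\beta t+\lambda^2,\qquad \mu(t)=Ht^2+kt.
\]
\end{lemma}

\begin{proof}
Consider a corner $(b,w)$ with $b$ interior. Write $B=B_b$, $R=R_w$ and $\phi=k-HR$. By Lemma~\ref{lem:B}(iii), equation \eqref{eq:na} for the two edges of the corner says that
\begin{equation}\label{eq:corner}
n_wh=(\lambda/R+\phi)h-p\,\bar Bh,\qquad n_wv=(\lambda/R-\phi)v-q\,Bv
\end{equation}
for some numbers $p,q$. By Lemma~\ref{lem:B}(ii),
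\begin{equation}\label{eq:pq}
[n_wh,h]=-\sigma_b\,p/z_{be},\qquad [n_wv,v]=\sigma_b\,q/z_{be},
\end{equation}
where $e$ is the respective edge. By \eqref{eq:B}, the trace of a matrix satisfying \eqref{eq:corner} is $(2\lambda-p-q)/R$. If it vanishes, we compute $\det n_w=[n_wh,n_wv]/[h,v]$ from \eqref{eq:B} and $B^2=\delta\rho B-\delta$. With $s=(q-p)/2$ the result is
\begin{equation}\label{eq:norm}
|n_w|^2=\phi^2+\frac{\lambda^2}{R^2}+\frac{2ks-pq\,\delta\rho}{R}+(pq\,\delta-2Hs).
\end{equation}

Let $n$ be a cmc Gau\ss{} map. By \eqref{eq:nb} and \eqref{eq:pq}, $p$ and $q$ are non-zero, and each of them is the same on both sides of its edge. As $p+q=2\lambda$ at all four corners, they depend only on $b$. Comparing \eqref{eq:pq} at the two ends of an edge gives \eqref{eq:lin}. Two adjacent interior vertices share two faces with different values of $R$. By \eqref{eq:norm}, they therefore have the same values of $2ks-pq\,\delta\rho$ and of $pq\,\delta-2Hs$. We call these constants $\beta$ and $\gamma$. Then \eqref{eq:norm} is the claimed formula for $|n_w|^2$.

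Conversely, define a traceless matrix at each such corner by \eqref{eq:corner}. Let $b,b'$ be interior corners of $w$ joined by an edge $e$, and write their two matrices in an eigenbasis of $T_e$. They have the same diagonal. They share one non-zero off-diagonal entry, by \eqref{eq:pq} and \eqref{eq:lin}. They have the same determinant, by \eqref{eq:norm} and \eqref{eq:pencil}. Hence they are equal, and $n_w$ is well defined. Every inner edge has an interior endpoint, so \eqref{eq:na} and \eqref{eq:nb} hold.
\end{proof}

Let us draw three consequences. First, \eqref{eq:pencil} is equivalent to the polynomial identity
\begin{equation}\label{eq:poly}
p_bq_b\,G_b(t)/G_b(0)=\Delta(t)-(s_b-\mu(t))^2.
\end{equation}

Second, by \eqref{eq:lin}, $q$ changes sign along vertical edges and $p$ along horizontal edges. Suppose that $p_b$ and $q_b$ had the same sign, which is then the sign of $\lambda$. At a vertical neighbour $q$ has the opposite sign, so $p$ keeps its sign, and symmetrically at a horizontal neighbour. At the diagonal neighbour both would have changed sign, contradicting $p+q=2\lambda$. Thus $pq<0$, and $s$ takes values on both sides of $[-|\lambda|,|\lambda|]$. As $\gamma+2Hs=pq\,\delta<0$ at these values, we get
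\begin{equation}\label{eq:gamma}
\gamma+2|H\lambda|<0.
\end{equation}

Third, let $N_{e,w}=n_w-\langle n_w,T_e\rangle T_e$. Then
\begin{equation}\label{eq:N}
|N_{e,w}|^2=\gamma+2\epsilon_eH\lambda+(\beta-2\epsilon_ek\lambda)/R_w.
\end{equation}
By \eqref{eq:nb}, $N_{e,w}-N_{e,w'}$ is a multiple of $\chi_e\otimes\chi_e$, and it vanishes if and only if the two vectors have equal norm. This happens if and only if $\beta=2\epsilon_ek\lambda$. Together with \eqref{eq:na}, this shows that \emph{the net is umbilic if and only if $\lambda=\beta=0$}.

We now compare with the known isothermic theory. An isothermic s-embedding has a Christoffel dual \cite[Section~6]{two}. Its centers and contact points are given, up to translation, by
\[
P^*_w-P^*_{w'}=\epsilon_e(R_w^{-1}-R_{w'}^{-1})T_e,\qquad K_e^*=P_w^*-\epsilon_eT_e/R_w.
\]

\begin{theorem}\label{th:scmc}
An isothermic s-embedding is cmc and not umbilic if and only if there are $H\in\R$, $\lambda\neq0$ and a position of the dual such that every \emph{edge normal} $N_e=\lambda K_e^*-HK_e$ is timelike and orthogonal to $T_e$. In this case
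\[
n=\lambda P^*-HP,\qquad k=\beta=0,\qquad |N_e|^2=\gamma+2\epsilon_eH\lambda.
\]
\end{theorem}

\begin{proof}
Let $n$ be a non-umbilic cmc Gau\ss{} map. Since $\rho=0$ and $s$ is not constant, \eqref{eq:pencil} gives $k=\beta=0$, and so $\lambda\ne0$. Hence $N_{e,w}=N_{e,w'}$. By \eqref{eq:na}, $n+HP$ has the increments of $\lambda P^*$, and $N_{e,w}=N_e$. This vector is timelike by \eqref{eq:N} and \eqref{eq:gamma}.

Conversely, $n=\lambda P^*-HP$ satisfies $n_w=N_e+(-HR_w+\epsilon_e\lambda/R_w)T_e$. This gives \eqref{eq:na}. It also gives \eqref{eq:nb}, because $\chi_e\otimes\chi_e$ is orthogonal to $T_e$ but to no timelike vector.
\end{proof}

For $H\ne0$ these are the spacelike \emph{S-cmc surfaces} of \cite{bhscmc}, described through their edge normals. The edges of $n$ touch two concentric spacelike spheres, and $|n|^2=H^2R^2+\lambda^2/R^2+\gamma$ is the condition that the scaled dual is a Darboux transform. For $H=0$ the edges of $n=\lambda P^*$ touch one spacelike sphere. They touch the same sheet, by \eqref{eq:pq} and $pq<0$. So the dual is a Koebe net, and up to similarity we obtain the \emph{maximal} s-embeddings of \cite{two}. There the Koebe net comes from a hyperbolic circle pattern, which means that $n$ is timelike.

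\section{The associated family}\label{sec:family}

Let $S$ be a spacelike cmc s-embedding with the data of Lemma~\ref{lem:cmc}. Let $\mathcal C$ be the real curve $\Lambda^2=\Delta(t)$, and let $\OO$ be its connected component through $(t,\Lambda)=(0,\lambda)$. To a point of $\mathcal C$ we assign
\begin{equation}\label{eq:family}
1+\xi_b=\frac{\Lambda+s_b-\mu(t)}{q_b},\qquad 1+\eta_b=\frac{\Lambda-s_b+\mu(t)}{p_b}.
\end{equation}

\begin{theorem}\label{th:family}
If $S$ is umbilic, then $\OO$ is a point. Otherwise $\OO$ is an oval of an elliptic curve for $H\ne0$, and an ellipse for $H=0$. Moreover:
\begin{enumerate}
\item A point of $\mathcal C$ defines a mate of $S$ via \eqref{eq:family} if and only if it lies on $\OO$ and $\sigma_w(R_w+t)>0$ for all $w$. Different points define different mates.
\item The inequality for $w$ holds on all of $\OO$ if $w$ is an interior face or if $n_w$ is timelike.
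\item Each of these mates is cmc, with the data $H$, $k+2Ht$, $\Lambda$, $\Delta(t+\cdot)$ in place of $H$, $k$, $\lambda$, $\Delta$.
\end{enumerate}
\end{theorem}

We call these mates the \emph{associated family} of $S$.

\begin{proof}
In \eqref{eq:family}, $\xi$ is a constant multiple of $1/q$ and $\eta$ is a constant multiple of $1/p$. So \eqref{eq:lin} holds, and \eqref{eq:quad} follows from \eqref{eq:poly}. Since $S$ is spacelike, the right-hand side of \eqref{eq:quad} is positive. Hence the signs of $1+\xi_b$ and $1+\eta_b$ are constant on each component of $\mathcal C$, and they are positive on $\OO$. On a component where all of them are positive, we have $z_i\in(0,1)$ at an interior face. Then $g_i(t)<1$, so the component is bounded.

The polynomial $\Delta$ has degree four and positive leading coefficient if $H\neq0$, and degree at most two otherwise. So $\{\Delta\ge0\}$ has at most one bounded component. This component is either a double root or an interval $[t_-,t_+]$, and in the second case all roots of $\Delta$ are real and simple. As $\Delta(0)=\lambda^2$ and $\Delta'(0)=-\beta$, the first case occurs exactly if $S$ is umbilic. This proves the description of $\OO$ and (i).

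At an interior face, $Q_i(t)=\hat Q_i(z)>0$ on $\OO$, so $t\ne-R_w$. If $n_w$ is timelike, then $\Delta(-R_w)<0$, and again $t\neq-R_w$. Since $\OO$ is connected, (ii) follows.

For (iii), put $s'=s-\mu(t)$, $p'=\Lambda-s'$ and $q'=\Lambda+s'$. In the mate, $z_{be}$ is multiplied by $q'_b/q_b$ on vertical edges and by $p_b'/p_b$ on horizontal edges. So $(1/q',1/p')$ solves its equation \eqref{eq:lin}. Identity \eqref{eq:poly} holds for the mate with $\Delta(t+\cdot)$ and $\mu(t+\cdot)-\mu(t)$. Now apply Lemma~\ref{lem:cmc}.
\end{proof}

\begin{remark}\label{rem:maximal}
Let us check that this extends the family of \cite{two}. For a maximal s-embedding, $H=k=\beta=0$, $\lambda=1$ and $\gamma=-1$. Thus $\OO$ is the circle $(t,\Lambda)=(-\sin\varphi,\cos\varphi)$. Multiply the spinors of each face by
\[
\Phi_w=\cos\tfrac\varphi2+\sin\tfrac\varphi2\,(n_w-1/R_w),\qquad \det\Phi_w=1-\sin\varphi/R_w>0.
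\]
Then $\Phi_w\chi_e=\Gamma_e\chi_e$ with $\Gamma_e=\cos\frac\varphi2+\sin\frac\varphi2N_e$, so the two faces at an edge agree. By \eqref{eq:corner} and $\bar B=-B$, the horizontal spinors at a vertex are multiplied by $\cos\frac\varphi2+\sin\frac\varphi2\,pB$ and the vertical ones by $\cos\frac\varphi2-\sin\frac\varphi2\,qB$. Since $pq\,\delta=-1$, the determinants of these two matrices are the values \eqref{eq:family}. So we have constructed our mate.

On a vertical edge, $W_w-W_{w'}=u\otimes v$, where $u$ is a combination of horizontal spinors and is parallel to $Bv$. From $N_ev=-qBv$, $N_e^2=-1$ and $B^2=-\delta$ we get $N_eu=pBu$. Hence the new difference is $\Gamma_e(W_w-W_{w'})\Gamma_e^{-1}$, and horizontal edges behave in the same way. Each edge of the center net is thus rotated by $\varphi$ about its normal, and the radii become $R_w-\sin\varphi$. This is the null congruence of \cite[Corollary~10.5]{two}.
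\end{remark}

\section{The Bonnet theorem}\label{sec:bonnet}

We call an interior face \emph{balanced} if its functions $l_1,\dots,l_4$ are proportional. For a solution of \eqref{eq:lin}, let $\zeta_i$ be the resulting change of $z_i$. So $\zeta_i$ is $z_{b_ie_i}\xi_{b_i}$ or $z_{b_ie_i}\eta_{b_i}$. At a balanced face, \eqref{eq:rel} does not depend on $t$ and is satisfied by $S$ itself. It therefore reduces to
\begin{equation}\label{eq:ratio}
\zeta_i/l_i(0)=\zeta_{i+2}/l_{i+2}(0),\qquad i=1,2.
\end{equation}
Equation \eqref{eq:lin} fixes $\xi$ up to one factor on each vertical line, and $\eta$ up to one factor on each horizontal line. Equation \eqref{eq:ratio} prescribes a non-zero ratio between the factors of neighbouring lines.

\begin{definition}
An s-embedding is \emph{coherent} if all interior faces are balanced and some nowhere vanishing solution $(\hat\xi,\hat\eta)$ of \eqref{eq:lin} satisfies \eqref{eq:ratio} at all interior faces.
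\end{definition}

In a coherent s-embedding, every mate has $(\xi,\eta)=(x\hat\xi,y\hat\eta)$ for some constants $x,y$.

\begin{lemma}\label{lem:coherent}
A coherent s-embedding is cmc, with $1/q$ and $1/p$ proportional to $\hat\xi$ and $\hat\eta$. Conversely, a spacelike cmc s-embedding is coherent, and all its mates belong to its associated family.
\end{lemma}

\begin{proof}
Let $S$ be coherent, and consider the polynomials
\[
E_b(t,x,y)=(1+x\hat\xi_b)(1+y\hat\eta_b)-G_b(t)/G_b(0).
\]
At an interior face, the $z_i$ are now affine functions of $x$ or $y$, and $E_i:=z_i(1-z_{i+1})-g_i(t)$ is a positive multiple of $E_{b_i}$. By \eqref{eq:id} and \eqref{eq:ratio}, both $(\hat Q_i(z))_i$ and $(l_i(0))_i$ solve the linear system
\[
Y_i=(1-z_{i-1})Y_{i+1}+z_{i+1}Y_{i-1}.
\]
For small $x,y$ the coefficients are positive. Then $\hat Q_i(z)/l_i(0)$ is a proper convex combination of its two neighbours, so it does not depend on $i$. Being polynomial, it is independent of $i$ for all $x,y$. The same is true of $Q_i(t)/l_i(0)$, since the face is balanced. Hence the four sums $E_{i-1}+E_i=Q_i-\hat Q_i$ are proportional, and $E_1,\dots,E_4$ span a space of dimension at most two.

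For adjacent $b,b'$, the polynomials $E_b$ and $E_{b'}$ are independent. Indeed, their coefficients of $t^2$ have the same sign, whereas those of $x$ or of $y$ have opposite signs. Passing from face to face, we see that all $E_b$ lie in one two-dimensional space. Put $q=1/\hat\xi$ and $p=1/\hat\eta$. Since
\[
pq\,E_b=xy+px+qy-pq\,\delta\,(t^2+\rho t),
\]
the points $(p,q,pq\,\delta,pq\,\delta\rho)$ lie on an affine line. Neither $p$ nor $q$ is constant. After rescaling $\hat\eta$ we may therefore assume that $p+q$ is a constant $2\lambda$. Then $s=(q-p)/2$ is an affine coordinate on the line. This gives \eqref{eq:pencil}, and $S$ is cmc by Lemma~\ref{lem:cmc}.

Conversely, let $S$ be spacelike and cmc, and put $(\hat\xi,\hat\eta)=(1/q,1/p)$. As $\OO$ is bounded, $\Delta\not\equiv0$. For all but finitely many $t$, formula \eqref{eq:family} gives two complex solutions, which differ in both $x$ and $y$. Each equation \eqref{eq:rel} is affine in one of $x,y$ and holds for both solutions. So it holds identically in $t,x,y$. Its linear part says that $\zeta_{i-1}l_{i+1}=\zeta_{i+1}l_{i-1}$ for the solution $(\hat\xi,\hat\eta)$. Its constant part then shows that $l_i$ is proportional to $l_{i\pm1}$. Thus $S$ is coherent.

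Every mate now has $(\xi,\eta)=(x/q,y/p)$. By \eqref{eq:poly}, equation \eqref{eq:quad} reads
\[
(\lambda+s_b+x)(\lambda-s_b+y)=\Delta(t)-(s_b-\mu(t))^2.
\]
This equation is affine in $s_b$, and $s$ is not constant. Hence $y-x=2\mu(t)$, and $\Lambda=\lambda+(x+y)/2$ satisfies $\Lambda^2=\Delta(t)$. So the mate is given by \eqref{eq:family}.
\end{proof}

In particular, the cmc Gau\ss{} map of a spacelike s-embedding is unique up to scaling: $p$ and $q$ are unique up to factors, and these agree because $p+q$ is constant.

It remains to show that many mates force coherence. Let $w,\hat w$ be interior faces with a common edge, labelled $e_1$ in both. Put $U=1-z_2$ and $V=z_4$ in the face $w$. The corresponding quantities in $\hat w$ are fixed positive multiples of $V$ and $U$. Therefore \eqref{eq:rel} with $i=3$ gives two equations
\begin{equation}\label{eq:two}
\alpha_1(t)U+\alpha_2(t)V=\alpha_3(t),\qquad \hat\alpha_1(t)U+\hat\alpha_2(t)V=\hat\alpha_3(t)
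\end{equation}
for every mate. Their coefficients are affine functions that are positive at all mates. By Lemma~\ref{lem:face}, \emph{the zeros of the $\alpha_j$ and those of the $\hat\alpha_j$ have opposite signs}. Moreover, $z_1=g_1/U$ and $1-z_1=g_4/V$, so
\begin{equation}\label{eq:conic}
UV=g_1(t)V+g_4(t)U.
\end{equation}
At the parameter $t$ of a mate this conic is non-degenerate. As $(t,U)$ determines the mate, there are at most two mates for each $t$. Put $d=\alpha_1\hat\alpha_2-\hat\alpha_1\alpha_2$.

\begin{lemma}\label{lem:seven}
Let $S$ have at least seven mates.
\begin{enumerate}
\item If $d\equiv0$ for all adjacent interior faces, then $S$ is coherent.
\item If $S$ is spacelike, then $d\equiv0$ for all adjacent interior faces.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\alpha_1/\alpha_2=\hat\alpha_1/\hat\alpha_2$. By \eqref{eq:two}, the quadratic polynomial $\alpha_3\hat\alpha_2-\hat\alpha_3\alpha_2$ vanishes at the parameters of all mates. There are at least four such parameters, so $\alpha_3/\alpha_2=\hat\alpha_3/\hat\alpha_2$. Since $\alpha_2$ and $\hat\alpha_2$ have different zeros, both ratios have no pole and are constant. Hence $l_2,l_3,l_4$ are proportional, and so is $l_1=l_2+l_4-l_3$. Thus all interior faces are balanced.

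Furthermore, the two equations \eqref{eq:two} are equivalent. So all faces in a row prescribe the same ratio for the two horizontal lines bounding the row, and likewise for columns. We can therefore scale a nowhere vanishing solution of \eqref{eq:lin} line by line to satisfy \eqref{eq:ratio}.

(ii) Suppose that $d\not\equiv0$. By Cramer's rule, every mate satisfies $dU=M_1$ and $dV=M_2$, where $M_1,M_2$ are polynomials in $t$ of degree at most two. By \eqref{eq:conic}, its parameter is a root of
\[
\Pi=M_1M_2-d\,(g_1M_2+g_4M_1),\qquad \deg\Pi\le6.
\]
If two mates share $t$, then $d$, $M_1$ and $M_2$ vanish there, so $t$ is a multiple root. With seven mates we obtain $\Pi\equiv0$.

At most four mates have $d(t)=0$, so there is one with $d(t_0)\neq0$. Define rational functions of $t$ by
\[
z_2=1-M_1/d,\qquad z_4=M_2/d,\qquad z_1=g_1/(1-z_2),\qquad z_3=g_3/(1-z_4).
\]
At $t_0$ they take the values of this mate, which lie in $(0,1)$. With $E_i=z_i(1-z_{i+1})-g_i$ we have $E_1=E_3=0$, and $E_4=0$ because $\Pi\equiv0$. Equation \eqref{eq:rel} holds for $i=3$. Multiply it by $\sigma_w(R_w+t)$ and subtract \eqref{eq:id}. Since $Q_i-\hat Q_i=E_{i-1}+E_i$, we get $E_2=z_4E_2$, and so $E_2=0$.

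The set of real $t$ with $z(t)\in(0,1)^4$ is open and non-empty. It is also closed, because $z_i(1-z_{i+1})=g_i$ has no real zero. Hence $g_i<1$ on all of $\R$. This is impossible for a quadratic polynomial with positive leading coefficient.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{th:bonnet}
For a spacelike s-embedding $S$ the following are equivalent:
\begin{enumerate}
\item $S$ has more than six mates;
\item $S$ belongs to a non-constant continuous family of mates;
\item $S$ is cmc and not umbilic.
\end{enumerate}
In this case the mates of $S$ are exactly the members of its associated family.
\end{theorem}

\begin{proof}
Assume (iii). By Theorem~\ref{th:family}, every point of $\OO$ near $(0,\lambda)$ gives a mate, because there are only finitely many non-interior faces. This proves (ii), which implies (i).

Assume (i). By Lemmas~\ref{lem:seven} and~\ref{lem:coherent}, $S$ is cmc and all its mates belong to its associated family. So $\OO$ is not a point, and $S$ is not umbilic.
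\end{proof}

Let us also see what happens without the spacelike hypothesis.

\begin{theorem}\label{th:linear}
Let $S$ be any s-embedding with infinitely many mates. Then at least one of the following holds:
\begin{enumerate}
\item $S$ is cmc;
\item every $G_b$ has real roots, and all but finitely many mates lie in one family in which the $a'_b$ and $\tilde a'_b$ are affine functions of $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $d\equiv0$ for all pairs, then $S$ is cmc by Lemmas~\ref{lem:seven} and~\ref{lem:coherent}. Otherwise, for some pair, $U=M_1/d$ for all but finitely many mates. By the Gau\ss--Codazzi equations, all $a'_b,\tilde a'_b$ are then rational functions of $t$, which solve these equations identically.

At any interior face, with any edge labelled $e_1$, equations \eqref{eq:g} and \eqref{eq:rel} give
\[
l_3\,z_1(1-z_1)=g_1l_4(1-z_1)+g_4l_2\,z_1.
\]
So a pole of $z_1$ in $\C$ is a zero of $l_3$, and it has the sign $\sigma_w$. By the Codazzi equation, all $a'_b$ on a vertical line have the same poles. The line borders interior faces of both signs, so there are no poles. The same holds for $\tilde a'_b$.

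Thus $G_b=a'_b\tilde a'_b$ is a factorization into polynomials. Suppose that some $a'_b$ has degree two. Then this is so along its vertical line, and the leading coefficients alternate in sign. But the $\tilde a'_b$ on this line are positive constants, and each $G_b$ has positive leading coefficient. This is a contradiction. By symmetry, all factors have degree one.
\end{proof}

\begin{remark}
Linear families occur on every finite rectangle. Let $c_{bw}=\cos\theta$ at the lower left and upper right corners of each face, and $c_{bw}=\sin\theta$ at the other two. Put $\nu=(1+\cos\theta)/(1-\cos\theta)$. For $b=(j_1,j_2)$ and $j=j_1+j_2$, give the face with lower left corner $b$ the radius $r_w=\nu^{j+1}$. Then $\cos^2\theta\sin^2\theta\,G_b(t)=(\nu^j+\sigma_bt)^2$. The numbers $a'_b=\tilde a'_b=(\nu^j+\sigma_bt)/(\cos\theta\sin\theta)$ solve the Gau\ss--Codazzi equations and are positive for small $t$.
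\end{remark}

\section{Isothermic and maximal s-embeddings}\label{sec:special}

In the associated family of a maximal s-embedding, the other tangents around each vertex touch a circle of constant radius \cite[Remark~10.6]{two}. In our notation, $\rho_b$ is constant. By \eqref{eq:quad}, a constant value $\rho_b=\rho$ is equivalent to $(t,\xi,\eta)=(-\rho,0,0)$ being a solution, provided that $\rho\neq0$. So this property describes a pair of mates, at least when the radii $R_w-\rho$ keep their signs. For these nets the bound six drops to two.

\begin{theorem}\label{th:constant}
Let $\rho_b=\rho$ be constant. If $S$ has a mate other than $(0,0,0)$ and $(-\rho,0,0)$, then $S$ is cmc. In particular, an isothermic s-embedding has a mate other than itself if and only if it is cmc and not umbilic, that is, if and only if it is one of the surfaces of Theorem~\ref{th:scmc}.
\end{theorem}

\begin{proof}
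At an interior face, each $Q_i$ is an affine function of $t(t+\rho)$ and vanishes at $-R_w$. So the $Q_i$ are proportional, and the face is balanced. Consider the given mate. By \eqref{eq:lin} and \eqref{eq:ratio}, each of $\xi,\eta$ vanishes everywhere or nowhere.

If $\eta=0$, then $\xi_b=\delta_bt(t+\rho)$ has the same sign for all $b$. By \eqref{eq:lin}, this forces $\xi=0$ and $t\in\{0,-\rho\}$, which is excluded. The case $\xi=0$ is symmetric. Hence $(\xi,\eta)$ vanishes nowhere, so $S$ is coherent and therefore cmc. The last claim follows from Lemma~\ref{lem:coherent} and Theorem~\ref{th:bonnet}.
\end{proof}

To characterize the associated families of maximal s-embeddings we need one more condition. At an interior face $w$, let $w_i'$ be the face diagonally opposite to $w$ at $b_i$, and put
\[
y_i=\frac{c_{b_iw_i}\,c_{b_iw_{i+1}}}{c_{b_iw}\,c_{b_iw_i'}}.
\]
The leading coefficient of $g_i$ is $\kappa_i=c_{b_iw}^2(1+y_i)/(L_iL_{i+1})$. So the equation $\kappa_1\kappa_3=\kappa_2\kappa_4$ involves only the Ising weights:
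\begin{equation}\label{eq:max}
c_{b_1w}^4(1+y_1)(1+y_3)=c_{b_2w}^4(1+y_2)(1+y_4).
\end{equation}

\begin{theorem}\label{th:maximal}
For a spacelike s-embedding $S$ the following are equivalent:
\begin{enumerate}
\item $\rho_b$ is constant and \eqref{eq:max} holds at all interior faces;
\item $S$ is cmc with $H=k=0$.
\end{enumerate}
Up to similarity, $S$ belongs to the associated family of a maximal s-embedding if and only if these conditions hold and the Gau\ss{} map is timelike and not constant. Under (ii), the Gau\ss{} map is automatically timelike at the interior faces, and it can be constant only if all sphere centers are coplanar.
\end{theorem}

\begin{proof}
Let $(\hat\xi,\hat\eta)$ be any nowhere vanishing solution of \eqref{eq:lin}, and put $f=-\delta/(\hat\xi\hat\eta)$. At an interior face we have $\zeta_i\zeta_{i+1}=-g_i(0)\hat\xi_{b_i}\hat\eta_{b_i}$ and $\kappa_i=g_i(0)\delta_{b_i}$. Hence $f_{b_i}=\kappa_i/(\zeta_i\zeta_{i+1})$, and \eqref{eq:max} is equivalent to $f_{b_1}f_{b_3}=f_{b_2}f_{b_4}$.

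Assume (ii) and take $(\hat\xi,\hat\eta)=(1/q,1/p)$. By \eqref{eq:pencil}, $f=-\gamma$ and $\rho=-\beta/\gamma$ are constant. This gives (i).

Assume (i). Then $f$ is the product of a function of $j_1$ and a function of $j_2$. Rescaling $\hat\xi$ on vertical lines and $\hat\eta$ on horizontal lines, we may assume that $f=1$. Every interior face is balanced, as in the proof of Theorem~\ref{th:constant}. So $l_i(0)$ is proportional to
\[
\kappa_{i-1}+\kappa_i=\zeta_i(\zeta_{i-1}+\zeta_{i+1}).
\]
This implies \eqref{eq:ratio}, and $S$ is cmc by Lemma~\ref{lem:coherent}. Both $pq\,\delta$ and $pq\,\delta\rho$ are constant, so $H=k=0$ by \eqref{eq:pencil}.

The associated nets of a maximal s-embedding satisfy (ii) and have a timelike non-constant Gau\ss{} map, by Theorem~\ref{th:family}(iii) and Remark~\ref{rem:maximal}. Conversely, under (ii), $\Delta$ is a concave quadratic polynomial with its maximum at $-\rho/2$. So $n_w$ is timelike if and only if $t\ne-R_w$ on $\OO$, which holds at interior faces by Theorem~\ref{th:family}(ii). If $n$ is constant, then $\lambda=0$, and \eqref{eq:na} shows that the centers lie in a plane orthogonal to $n$.

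If $n$ is timelike and not constant, a point of $\OO$ with $t=-\rho/2$ gives a mate. This mate is isothermic and not umbilic, has $H=0$, and has a timelike Gau\ss{} map. By Theorem~\ref{th:scmc} it is maximal up to similarity. By Theorem~\ref{th:bonnet} and Remark~\ref{rem:maximal}, $S$ belongs to its associated family.
\end{proof}

\begin{remark}\label{rem:onsager}
Consider the homogeneous Ising model on the square lattice, with $\theta_w=\theta_\pm$ for $\sigma_w=\pm1$. Put $\tau=\frac12(\cos2\theta_++\cos2\theta_-)$. The model is critical if and only if $\theta_++\theta_-=\frac\pi2$, that is, $\tau=0$. The data
\[
r_w=1,\qquad z_{be}=\tfrac12(1+\sigma_b\tau)\ \ (e\text{ vertical}),\qquad z_{be}=\tfrac12\ \ (e\text{ horizontal})
\]
solve \eqref{eq:gc} on $\Z^2$. The resulting s-embedding is spacelike, since each $G_b$ is a positive combination of $(1+t)^2$ and $(1-t)^2$. We have $\delta_b=1$, and $\rho_b$ depends only on $\sigma_b$. So Lemma~\ref{lem:cmc} applies with $q=\sigma_b+\tau$ and $p=-\sigma_b$, and it gives $\lambda=\tau/2$ and $H=-\tau/2$. Thus the mean curvature vanishes exactly at the critical point, and every off-critical model has a closed associated family.

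The radius $\rho_b$ is constant if and only if $\theta_+=\theta_-$. For $\theta_+=\theta_-\ne\frac\pi4$, all members of the family have constant $\rho_b$, but $H\neq0$. Hence constant radius alone does not characterize the associated nets of maximal s-embeddings. For $\theta_+\neq\theta_-$ and $\tau\ne0$, no member of the family is isothermic, because passing to a mate changes $\rho_b$ by a constant.
\end{remark}

\begin{thebibliography}{ADMPS25}

\bibitem[ADMPS25]{one} N.~C. Affolter, F. Dellinger, C. M\"uller, D. Polly, N. Smeenk. Discrete Lorentz surfaces and s-embeddings I: isothermic surfaces. \emph{J. Geom. Phys.} 213 (2025), 105482.

\bibitem[ADMPS24]{two} N.~C. Affolter, F. Dellinger, C. M\"uller, D. Polly, N. Smeenk. Discrete Lorentz surfaces and s-embeddings II: maximal surfaces. arXiv:2411.19055.

\bibitem[Bob99]{bobenko} A.~I. Bobenko. Exploring surfaces through methods from the theory of integrable systems. Lectures on the Bonnet problem. arXiv:math/9909003.

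\bibitem[BHSF21]{bhsf} A.~I. Bobenko, T. Hoffmann, A.~O. Sageman-Furnas. Compact Bonnet pairs: isometric tori with the same curvatures. arXiv:2110.06335.

\bibitem[BHS24]{bhscmc} A.~I. Bobenko, T. Hoffmann, N. Smeenk. Constant mean curvature surfaces from ring patterns: geometry from combinatorics. arXiv:2410.08915.

\bibitem[BHS06]{bhs} A.~I. Bobenko, T. Hoffmann, B.~A. Springborn. Minimal surfaces from circle patterns: geometry from combinatorics. \emph{Ann. of Math.} 164 (2006), 231--264.

\bibitem[Che20]{chelkak} D. Chelkak. Ising model and s-embeddings of planar graphs. arXiv:2006.14559.

\bibitem[CIM21]{cim} D. Chelkak, K. Izyurov, R. Mahfouf. Universality of spin correlations in the Ising model on isoradial graphs. arXiv:2104.12858.

\bibitem[Hof10]{hoffmann} T. Hoffmann. A Darboux transformation for discrete s-isothermic surfaces. \emph{J. Math-for-Industry} 2 (2010).

\bibitem[Izm17]{izmestiev} I. Izmestiev. Classification of flexible Kokotsakis polyhedra with quadrangular base. \emph{Int. Math. Res. Not.} 2017, 715--808.

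\bibitem[KPP98]{kpp} G. Kamberov, F. Pedit, U. Pinkall. Bonnet pairs and isothermic surfaces. \emph{Duke Math. J.} 92 (1998), 637--644.

\bibitem[K\"on18]{koenig} B. K\"onig. A geometric construction for the associated family of S-isothermic CMC surfaces. PhD thesis, TU M\"unchen, 2018.

\end{thebibliography}
\end{document}
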